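\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\gam}{\gamma}
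\newcommand{\Del}{\Delta}

\title{Anderson localization for nonconventional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the discrete Schr\"odinger operator on the half-line with the potential
$V_n=\vf(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$, where the $\xi_i$ are i.i.d., the $\ell$ indices are
distinct, and $\vf$ is any bounded Borel function which is not almost surely constant. We prove that
its spectrum is pure point with probability one, provided only that each $\xi_i$ is used by a bounded
number of sites. No monotonicity, growth or separation of the $q_i$ is assumed, and no regularity of
the distribution. Outside a fixed countable set of energies the products of transfer matrices grow
exponentially, and the eigenfunctions decay at exactly the rate of this growth. For finitely valued,
uniformly nondegenerate potentials, both the function and the distributions may change arbitrarily
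from site to site. The proof goes by induction on the degree of the dependency graph.
\end{abstract}

\section{Introduction}\label{sec1}

By Furstenberg's theorem \cite{Fu}, the norm of a product of i.i.d.\ unimodular matrices grows
exponentially unless there is an algebraic obstruction. A central application concerns the
Schr\"odinger operator
\begin{equation}\label{1.1}
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n .
\end{equation}
If the $V_n$ are bounded, nonconstant and i.i.d., then with probability one $H$ has pure point spectrum
and exponentially decaying eigenfunctions. This property, Anderson localization, was proved in
\cite{KuS} for distributions with a regular density and in \cite{CKM} for arbitrary ones.

Kifer and Sodin \cite{KS} introduced the nonconventional potentials
$V_n=\vf(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$, the basic example being
$\vf(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$. These sequences are neither stationary nor mixing. For
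increasing and logarithmically separated $q_i$, they showed that at each fixed energy the transfer
matrices have the same Lyapunov exponent as their independent copies. A statement about one energy at a
time does not determine the spectral type, because the spectral measure lives on the random set of
energies at which the solution fails to grow.

In this paper we prove localization for these operators. We also drop the monotonicity and the
separation of the $q_i$, and ask only that each $\xi_i$ enter boundedly many of the $V_n$. Thus the
dependence between sites may follow an arbitrary graph of bounded degree, with no relation to the order
or to the distances in $\bbN$.

The closest earlier results are the following. Gorodetski and Kleptsyn \cite{GK1,GK2} proved a
nonstationary Furstenberg theorem and localization for independent, not identically distributed
potentials. Damanik, Gorodetski and Kleptsyn \cite{DGK} proved localization for block factors
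$\vf(\xi_n,\dots,\xi_{n+\ell-1})$, and suggested in their Remark 1.3(c) that it should persist when the
function depends on $n$. We confirm that the spectrum is pure point in that setting for finitely
valued, uniformly nondegenerate potentials. Potentials generated by hyperbolic maps were treated in
\cite{BS,ADZ1,ADZ2}, Markov potentials in \cite{PS}, and growth of nonstationary Markov products in
\cite{Go}. In the localization results just listed, distant parts of the potential are independent or
nearly so, and the proofs rest on large deviations estimates for the transfer matrices.

In our setting a long stretch of the product can undo an earlier one. For instance, at zero energy the
one-step matrices $X(v)$ satisfy $X(-v)X(0)X(v)=-X(0)$. Hence, if $V_c$ is uniform on $\{-1,0,1\}$ and
$V_{c+j}=-V_{c-j}$ for $1\leq j\leq m$, then the product over $[c-m,c+m]$ is a rotation with
probability at least $1/3$, however large $m$ is. Such reflections can be nested and interlaced on all
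scales. Our main task is to control all these cancellations, uniformly over graphs of a given degree.

\section{Preliminaries and main results}\label{sec2}

\subsection{The half-line}
Let $\xi_1,\xi_2,\dots$ be independent random variables, let $q_1,\dots,q_\ell:\bbN\to\bbN$ be
arbitrary maps, and let $\vf_n:\bbR^\ell\to\bbR$ be Borel functions. Put
\[
V_n=\vf_n(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)}),\qquad n\geq 1.
\]
We say that the site $n$ \emph{reads} the variables $\xi_{q_1(n)},\dots,\xi_{q_\ell(n)}$.

\begin{assumption}\label{ass}
There is $k$ such that each $\xi_i$ is read by at most $k$ sites, and one of the following holds.
\begin{enumerate}
\item[(A)] The $\xi_i$ are identically distributed, $q_1(n),\dots,q_\ell(n)$ are distinct for each $n$,
and $\vf_n=\vf$ is a bounded function such that $\vf(\xi_1,\dots,\xi_\ell)$ is not almost surely (a.s.)
constant.
\item[(B)] All $V_n$ take values in one finite set $\cA$, and $\sup_{n,v}P\{V_n=v\}<1$.
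\end{enumerate}
\end{assumption}

The bound on the multiplicity holds for all injective $q_i$ and for all nonconstant polynomials. It
cannot simply be omitted, since periodic $q_i$ give periodic potentials in case (A). In both cases we
fix $\theta\in(0,1)$ such that $P\{V_n=v\}\leq\theta$ for all $n$ and $v$.

Let $H$ be the operator (\ref{1.1}) in $\ell^2(\bbN)$ with $\psi_0=0$. For $\la\in\bbR$ set
\[
X_n(\la)=\begin{pmatrix}\la-V_n&-1\\1&0\end{pmatrix},\qquad
\Pi_N(\la)=X_N\cdots X_1,\qquad \Lambda_N(\la)=E\ln\|\Pi_N(\la)\|.
\]
If $\psi$ solves $H\psi=\la\psi$ and $\Psi_n=(\psi_{n+1},\psi_n)^{T}$, then $\Psi_N=\Pi_N\Psi_0$.

In case (A) let $\bbK$ be the random subfield of $\bbR$ generated by all values
$\vf(\xi_{i_1},\dots,\xi_{i_\ell})$ with distinct indices. In case (B) let $\bbK=\mathbb Q(\cA)$. Define
\[
\cE=\{\la\in\bbR:\ \la\mbox{ is algebraic over $\bbK$ with positive probability}\}.
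\]
This set is nonrandom and does not depend on the $q_i$. It is countable. Indeed, the real numbers
algebraic over $\bbK$ form a countable union of random sets of bounded cardinality, and only countably
many points can belong to such a set with positive probability. For $\cA=\{0,1\}$, for example, $\cE$
is the set of real algebraic numbers.

\begin{theorem}\label{thm:loc}
Under Assumption \ref{ass}, with probability one $H$ has pure point spectrum, and every eigenfunction
$\psi$ with an eigenvalue $\la\notin\cE$ satisfies
\begin{equation}\label{2.1}
\lim_{N\to\infty}\frac{\ln\|\Psi_N\|}{\Lambda_N(\la)}=-1 .
\end{equation}
\end{theorem}

In (\ref{2.1}) the nonrandom function $\Lambda_N$ is evaluated at the random point $\la$. The decay is
exponential by the following version of Furstenberg's theorem.

\begin{theorem}\label{thm:prod}
Under Assumption \ref{ass}, for every $\la\notin\cE$ we have
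$\liminf_{N\to\infty}\Lambda_N(\la)/N>0$. Moreover, $\ln\|\Pi_N(\la)\|/\Lambda_N(\la)$ and
$\ln\|\Pi_N(\la)x\|/\Lambda_N(\la)$ tend to $1$ in $L^1$ for each $x\neq0$.
\end{theorem}

Some energies have to be excluded here. If $V_n=\xi_{\lceil n/2\rceil}$ with $\xi_i\in\{0,1\}$ (the
random dimer model), then $\Pi_N(0)$ is bounded. For the potentials of Kifer and Sodin no exclusion is
needed. Denote by $\gam_1(\la)$ the Lyapunov exponent of a product of independent copies of $X_1(\la)$.

\begin{corollary}\label{cor}
In case (A), let $q_1<\dots<q_\ell$ be strictly increasing, and suppose that for every $\sigma>0$ and
all large $n$ we have $q_{i+1}(n)\geq q_i(n+[\sigma\ln n])$, $i<\ell$. Then with probability one $H$ has
pure point spectrum, and all its eigenfunctions satisfy
$\lim_{N\to\infty}\frac1N\ln\|\Psi_N\|=-\gam_1(\la)<0$.
\end{corollary}

\subsection{The whole line}
The potential and Assumption \ref{ass} make sense also when the sites $n$ run over $\bbZ$.

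\begin{theorem}\label{thm:line}
Suppose that Assumption \ref{ass} holds on $\bbZ$ and that only finitely many $\xi_i$ are read both by
a positive and by a nonpositive site. Then with probability one the operator (\ref{1.1}) in
$\ell^2(\bbZ)$ has pure point spectrum, and its eigenfunctions with eigenvalues outside $\cE$ satisfy
(\ref{2.1}) and its mirror image at $-\infty$.
\end{theorem}

The proofs have three parts. In Section \ref{sec3} we embed the potential in a compact family of models
and show that, at an energy $\la_0\notin\cE$, resampling many sites is unlikely to preserve a
coincidence of directions. Section \ref{sec4} is the core of the paper. There we prove that the
products forget their initial direction, uniformly over all dependency graphs of degree at most $\Del$.
The induction on $\Del$ uses the following observation. If an interval is extended only until $M$ of
its sites have $\Del$ neighbors inside it, then these sites can be resampled without changing anything
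outside, while the pieces between them have smaller degree. (A loosely related phenomenon in free
groups is that Brunnian words must repeat letters many times \cite{GG}.) In Sections \ref{sec5} and
\ref{sec6} we turn this qualitative statement into a polynomial probability bound for the solution
started at the origin, and deduce localization from it. Section \ref{sec7} treats the whole line.

\section{Resampling}\label{sec3}

Throughout the proofs $\la_0\notin\cE$ is fixed. By a neighborhood $J$ of $\la_0$ we mean a compact
interval in $[\la_0-1,\la_0+1]$ containing $\la_0$ in its interior. Choose $K$ so that
$\|X_n(\la)\|\leq e^K$ in this range. The \emph{cut} $a$ lies between the sites $a$ and $a+1$. For cuts
$a\leq b$ put $T_{a,b}=X_b\cdots X_{a+1}$ and $T_{b,a}=T_{a,b}^{-1}$. We write $V_I=(V_n)_{n\in I}$.

On $\bbP^1(\bbR)\subset\bbP^1(\bbC)$ we use the metric $d(x,y)=|x\wedge y|/(\|x\|\|y\|)$, and we
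identify vectors with their directions when convenient. Directions are real unless stated otherwise,
and $e_1,e_2$ is the standard basis. For $g\in SL_2(\bbR)$ let $s(g)$ be a most contracted direction of
$g$, and let $u(g)=s(g^{-1})$. The singular value decomposition gives
\begin{equation}\label{3.1}
\|gx\|\geq\|g\|\,\|x\|\,d(x,s(g)),\qquad d(x,s(g))\,d(gx,u(g))\leq\|g\|^{-2}.
\end{equation}

A \emph{model} is a pair $\pi=(G,P_\pi)$, where $G$ is a graph on $\bbZ$ and $P_\pi$ is the law of a
sequence $(V_n)_{n\in\bbZ}$ of the following kind.
\begin{itemize}
\item In case (A), $V_n=\vf(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$ with the given $\vf$ and the given
distribution of the $\xi_i$. The maps $q_i:\bbZ\to\bbN$ are arbitrary, except that they take distinct
values at each $n$ and sites reading a common variable are adjacent in $G$.
\item In case (B), $V_n\in\cA$, $P\{V_n=v\}\leq\theta$, and $V_I$ is independent of $V_{I'}$ whenever
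$I$ and $I'$ are disjoint sets not joined by an edge.
\end{itemize}
The last independence property holds in case (A) as well. Let $\cM_\Del$ be the set of models with all
degrees at most $\Del$. We write $\pi_j\to\pi$ if on each finite interval the induced graphs eventually
coincide and the laws converge in total variation. In this situation we realize the potentials on one
probability space so that they coincide on each finite interval with probability tending to one.

The space $\cM_\Del$ is metrizable and compact. In case (A) one chooses a subsequence along which all
edges and all relations $q_i(n)=q_{i'}(n')$ stabilize. In case (B) one uses that the defining conditions
pass to limits. The shift $S$ acts on $\cM_\Del$, where $S^c\pi$ is $\pi$ recentered at the cut $c$. The
reflection $n\mapsto1-n$ also acts on it. Since interchanging the two coordinates conjugates $X_n$ to
$X_n^{-1}$, every statement about forward products has a backward counterpart.

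The restriction of a model to an interval can be extended to $\bbZ$ by i.i.d.\ isolated sites, without
raising the degrees. In the same way our given potential becomes a model in $\cM_{\ell(k-1)}$, two sites
being adjacent if they read a common variable.

For a finite set $C$ of sites let $\bar C$ consist of $C$ and its neighbors. We denote by $\cG_C$ a
$\sigma$-algebra which is independent of $V_C$ and with respect to which all $V_n$, $n\notin\bar C$, are
measurable. In case (A) we always take the one generated by all $\xi_i$ not read in $C$. In case (B) any
such $\sigma$-algebra is allowed, for example the one generated by $V_n$, $n\notin\bar C$.
\emph{Resampling at} $C$ means taking copies $V,V',V'',\dots$ of the potential which are conditionally
i.i.d.\ given $\cG_C$. In case (A) this amounts to replacing the variables read in $C$ by independent
copies. The copies agree outside $\bar C$, and a.s.\ $\la_0$ is transcendental over the field generated
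by all their values. Their restrictions to $C$ are independent. Any $C'\subset C$ contains at least
$|C'|/(\Del+1)$ pairwise nonadjacent sites, and so
\begin{equation}\label{3.2}
P\{V_{C'}=V'_{C'}\}\leq\theta^{|C'|/(\Del+1)} .
\end{equation}

The first lemma is a variant of \cite[Proposition 3.1]{DGK}. We use a nonarchimedean absolute value in
place of the large energy limit.

\begin{lemma}\label{lem:alg}
Let $\la_0$ be transcendental over a field $F\subset\bbR$. For a word $w\in F^N$ let $T_w$ be the matrix
$T_{0,N}(\la_0)$ for the potential $w$.
\begin{enumerate}
\item[(i)] Let $1\leq c\leq N$ and $x,y\in\bbP^1(\bbC)$. Among any three words with $T_wx=y$, either two
agree at all positions $n<c$ or two agree at all positions $n>c$.
\item[(ii)] If $w\neq w'$, then $T_wT_{w'}^{-1}$ fixes at most two directions.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula $|p(\la_0)|_*=2^{\deg p}$, $p\in F[z]$, defines a nonarchimedean absolute value on
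$F(\la_0)$. Extend it to $\bbC$. Given $w$, let $\psi$ be a nonzero solution of
$\psi_{n+1}+\psi_{n-1}=(\la_0-w_n)\psi_n$, $1\leq n\leq N$, with $\Psi_0$ in the direction $x$. Put
$\tau_n=|\psi_{n+1}|_*/|\psi_n|_*\in[0,\infty]$. As $|\la_0-w_n|_*=2$, the ultrametric inequality shows
that $\tau_n\leq1$ implies $\tau_{n-1}=1/2$. Hence either $\tau_n<1$ for all $n<c$, or $\tau_n>1$ for all
$n\geq c$.

If $\tau_n<1$, then $w_n$ is the only $v\in F$ with $|\la_0-v-\psi_{n-1}/\psi_n|_*<1$, because distinct
elements of $F$ are at distance $1$. Thus, in the first alternative $x$ determines $w_1,\dots,w_{c-1}$
one after another. If $\tau_{n-1}>1$, then $w_n$ is the only $v\in F$ with
$|\la_0-v-\psi_{n+1}/\psi_n|_*<1$. Thus, in the second alternative $y$ determines $w_N,\dots,w_{c+1}$.
Two of the three words fall under the same alternative, which proves (i).

For $x=e_1$ we have $\tau_0=\infty$, so all $\tau_n>1$ and the direction of $T_we_1$ determines $w$.
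Therefore $T_w\neq\pm T_{w'}$ for $w\neq w'$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:anti}
Given $\Del$ and $\ve>0$, there is $M$ such that for every $R$ there is $\eta>0$ with the following
property. Let $\pi\in\cM_\Del$, $b-a\leq R$, $C\subset(a,b]$ and $|C|\geq M$. If $x,y$ are
$\cG_C$-measurable points of $\bbP^1(\bbC)$ and $|\la-\la_0|\leq\eta$, then
\[
P\{d(T_{a,b}(\la)x,y)\leq\eta\}\leq\ve .
\]
\end{lemma}
\begin{proof}
Resample at $C$, let $w^1,w^2,w^3$ be the restrictions of three copies to $(a,b]$, and put
\[
\zeta=\min_{x,y\in\bbP^1(\bbC)}\ \max_{i=1,2,3}d(T_{w^i}x,y).
\]
By conditional independence and Jensen's inequality, the cube of the probability in question is at most
the probability that the event occurs for all three copies. This is at most $P\{\zeta\leq c_R\eta\}$,
where $c_R$ depends only on $R$ and $K$. As $\eta\to0$, the last probability tends to $P\{\zeta=0\}$.
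For a given $R$ the convergence is uniform, since $\zeta$ has finitely many possible distributions in
case (A) and finitely many possible values in case (B). Lemma \ref{lem:alg}(i) with $c$ a median of $C$,
together with (\ref{3.2}), gives $P\{\zeta=0\}\leq6\theta^{(M-2)/(2\Del+2)}$. This is less than $\ve^3$
for large $M$.
\end{proof}

\begin{lemma}\label{lem:atom}
Suppose that in a model $\pi\in\cM_\Del$ the directions $T_{b,0}(\la_0)e_1$ converge in probability to
$s$ as $b\to+\infty$.
\begin{enumerate}
\item[(i)] $P\{s=y\}=0$ for every nonrandom $y$. In case (A) this holds also when $y$ is a function of
finitely many $\xi_i$.
\item[(ii)] If also $T_{a,0}(\la_0)e_1\to u$ in probability as $a\to-\infty$, then $P\{u=s\}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The direction $T_{0,b}s=\lim_{b'\to\infty}T_{b',b}e_1$ is a function of $V_{(b,\infty)}$, and $T_{0,a}u$
is a function of $V_{(-\infty,a]}$. Given $\ve$, take $M$ from Lemma \ref{lem:anti}. Choose a set $C$ of
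$M$ positive sites, in (i) reading none of the variables on which $y$ depends, and choose $a\leq0<b$ with
$\bar C\subset(a,b]$. The two events can be written as $T_{0,b}y=T_{0,b}s$ and
$T_{a,b}(T_{0,a}u)=T_{0,b}s$. By Lemma \ref{lem:anti} each has probability at most $\ve$.
\end{proof}

We shall use the following form of Ledrappier's invariance principle \cite{Le}. It was applied to
Schr\"odinger cocycles over hyperbolic systems in \cite{ADZ1}.

\begin{theorem}[Ledrappier]\label{thm:led}
Let $(X_n)_{n\in\bbZ}$ be a bounded stationary ergodic sequence in $SL_2(\bbR)$ with zero Lyapunov
exponent. Then there are random probability measures $\nu_n$ on $\bbP^1(\bbR)$ such that
$\nu_n=X_n\nu_{n-1}$ a.s., and $\nu_n$ coincides a.s.\ both with a function of $(X_m)_{m\leq n}$ and with
a function of $(X_m)_{m>n}$.
\end{theorem}

\begin{lemma}\label{lem:pos}
Let $\rho$ be an ergodic $S$-invariant probability measure on $\cM_\Del$. Then the stationary law
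$P_\rho=\int P_\pi\,d\rho(\pi)$ is ergodic, and under it the matrices $X_n(\la_0)$ have a positive
Lyapunov exponent.
\end{lemma}
\begin{proof}
Under $P_\pi$, the average of $N$ consecutive shifts of a bounded local function has variance $O(1/N)$,
because the degrees are bounded. For $\rho$-almost every $\pi$ its mean tends to the $P_\rho$-mean of
the function. Hence $P_\rho$ is ergodic.

Suppose that the exponent vanishes, and take $\nu_n$ from Theorem \ref{thm:led}. Let
$Z_n\subset\bbP^1(\bbC)$ be the set of atoms of $\nu_n$ of mass at least $1/2$, if there are any.
Otherwise let $Z_n$ consist of the conformal barycenter of $\nu_n$, a point of the upper half-plane which
depends on $\nu_n$ equivariantly \cite{DE}. Then $1\leq|Z_n|\leq2$. For $\rho$-almost every $\pi$ we have,
$P_\pi$-a.s.\ and for all $a<b$, that $T_{a,b}Z_a=Z_b$, where $Z_a$ is a function of $V_{(-\infty,a]}$
and $Z_b$ is a function of $V_{(b,\infty)}$. Fix such a $\pi$, take $M$ from Lemma \ref{lem:anti} for
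$\ve=1/3$, and take any $M$ sites $C$ and $(a,b]\supset\bar C$. Choose measurably $x\in Z_a$ and write
$Z_b=\{y,y'\}$. The lemma gives $P\{T_{a,b}x\in\{y,y'\}\}\leq2/3$, a contradiction.
\end{proof}

\section{Loss of memory}\label{sec4}

In this section we consider sequences $\pi_j\in\cM_\Del$ and $\la_j\to\la_0$. In the $j$-th term of a
sequence, the matrices are built from the potential of $\pi_j$ at the energy $\la_j$. Limits of random
quantities are understood in probability.

Call $\pi$ \emph{forward regular in} $\cM_\Del$ if for all $\pi_j\to\pi$ in $\cM_\Del$, all
$\la_j\to\la_0$, all $a_j,a_j'\to-\infty$ and all nonrandom directions $x_j,x_j'$,
\begin{equation}\label{4.1}
d(T_{a_j,0}x_j,\,T_{a_j',0}x_j')\to0 .
\end{equation}
Backward regularity is defined in the same way with $a_j,a_j'\to+\infty$. A model with both properties is
\emph{regular}. Note that the convergence $\pi_j\to\pi$ gives no control of $\pi_j$ on most of
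$(a_j,0]$.

\begin{proposition}\label{prop}
For every $\Del$, all models of $\cM_\Del$ are regular in $\cM_\Del$.
\end{proposition}

We first record what forward regularity of $\pi$ gives. Constant sequences show that
$u=\lim_{a\to-\infty}T_{a,0}(\la_0)e_1$ exists in the model $\pi$. For sequences as in the definition,
\begin{equation}\label{4.2}
T_{a_j,0}x_j\to u,\qquad \|T_{a_j,0}\|\to\infty,\qquad u(T_{a_j,0})\to u .
\end{equation}
For the first relation, take $x'_j=e_1$ and let $a'_j\to-\infty$ so slowly that $T_{a'_j,0}e_1\to u$. The
second follows from $d(ge_1,ge_2)\geq\|g\|^{-2}$. The third follows from (\ref{3.1}), since one of
$e_1,e_2$ is at distance at least $1/\sqrt2$ from $s(g)$. In the same way, backward regularity gives a
direction $s$ which is the limit of both $T_{b_j,0}x_j$ and $s(T_{0,b_j})$ as $b_j\to+\infty$.

We say that an interval has degree at most $\Del'$ if the graph induced on it does. Suppose that
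Proposition \ref{prop} is known for some $\Del'\leq\Del$. Then (\ref{4.2}) holds for every convergent
sequence in $\cM_\Del$ for which $(a_j,0]$ has degree at most $\Del'$. Indeed, we may restrict $\pi_j$ to
this interval and extend it by i.i.d.\ isolated sites. The same applies to the backward statement.

\begin{lemma}\label{lem:key}
Assume Proposition \ref{prop} for some $\Del'\leq\Del$. Let $\pi_j\in\cM_\Del$, $\la_j\to\la_0$,
$a_j\leq0$ and $b_j\to+\infty$. Let $C_j\subset(a_j,0]$ be sets of bounded cardinality, and let $x_j$ be
$\cG_{C_j}$-measurable directions. Suppose that $(0,b_j]$ and all intervals contained in
$(a_j,0]\setminus\bar C_j$ have degree at most $\Del'$. Put
\[
p=\lim_{\kappa\to0}\limsup_{j\to\infty}P\{d(T_{a_j,0}x_j,\,s(T_{0,b_j}))\leq\kappa\}.
\]
If the $x_j$ are nonrandom, then $p=0$. If $|C_j|\geq M$ for all $j$, then $p^2\leq\theta^{M/(\Del+1)}$.
\end{lemma}
\begin{proof}
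Passing to a subsequence, choose $\kappa_j\to0$ such that the events
$A_j=\{d(T_{a_j,0}x_j,s(T_{0,b_j}))\leq\kappa_j\}$ satisfy $\liminf P(A_j)\geq p$. Resample at $C_j$,
and use primes for objects built from the second copy.

Mark the cuts $a_j$, $0$, $b_j$ and the two cuts next to each site of $\bar C_j\cap(a_j,b_j]$. Along a
further subsequence the number of marks is constant, and each distance between consecutive marks is
either constant or tends to infinity. Join marks at constant distances into \emph{clusters}. Let
$[\alpha_1,\beta_1],\dots,[\alpha_m,\beta_m]$ be the clusters from the one beginning at $\alpha_1=a_j$ to
the one containing $0$, and let $\alpha_{m+1}$ be the next mark. Suppressing $j$, put
\[
g_i=T_{\alpha_i,\beta_i},\qquad B_i=T_{\beta_i,\alpha_{i+1}},\qquad 1\leq i\leq m.
\]
The matrices $g_i$ are bounded. The gaps $(\beta_i,\alpha_{i+1}]$ avoid $\bar C_j$, so $B_i'=B_i$. They
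have degree at most $\Del'$, and their lengths tend to infinity.

We may assume that the models recentered at each cluster converge, and that so do the laws of the pairs
$(V,V')$, locally in total variation. In case (A) the limiting pair is again built from i.i.d.\ variables
by index maps, so its values in the cluster depend on finitely many variables. If the $x_j$ are
nonrandom, we assume that they converge too. By (\ref{4.2}), $\|B_i\|\to\infty$. Also, near the $i$-th
cluster, $s(B_i)$ and (for $i\geq2$) $u(B_{i-1})$ converge to directions of the kind considered in Lemma
\ref{lem:atom}.

Say that random numbers $d_j$ \emph{stay positive} on events $\Omega_j$ if
$\lim_{\kappa\to0}\limsup_jP(\Omega_j\cap\{d_j\leq\kappa\})=0$. We omit $\Omega_j$ when it is the whole
space. We claim that
\begin{enumerate}
\item[(a)] $d(g_iu(B_{i-1}),s(B_i))$ stays positive for $2\leq i\leq m$;
\item[(b)] if the $x_j$ are nonrandom, then $d(g_1x_j,s(B_1))$ stays positive;
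\item[(c)] $d(g_i^{-1}s(B_i),(g_i')^{-1}s(B_i))$ stays positive on the event that $V$ and $V'$ differ in
$(\alpha_i,\beta_i]$.
\end{enumerate}
It suffices to see that the limits of these distances are a.s.\ nonzero. For (a) and (b) this is Lemma
\ref{lem:atom}(ii) and (i), respectively. In (c) the limit vanishes only if the limiting direction $s$ is
fixed by the limit of $g_i(g_i')^{-1}$. By Lemma \ref{lem:alg}(ii) there are at most two such fixed
points. They depend on finitely many variables in case (A) and range over a finite set in case (B). So
Lemma \ref{lem:atom}(i) applies again.

Next, we show by downward induction that
\begin{equation}\label{4.3}
\mathbf 1_{A_j}\,d(T_{a_j,\beta_i}x_j,\,s(B_i))\to0,\qquad i=m,\dots,1.
\end{equation}
For $i=m$ this follows from the definition of $A_j$, because $T_{0,\beta_m}$ is bounded and
$T_{0,\beta_m}s(T_{0,b_j})$ has the same limit as $s(B_m)$. If (\ref{4.3}) holds for some $i\geq2$, then
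$d(T_{a_j,\alpha_i}x_j,u(B_{i-1}))$ stays positive on $A_j$ by (a). The second inequality in (\ref{3.1}),
with $g=B_{i-1}$, now gives (\ref{4.3}) for $i-1$.

For nonrandom $x_j$, (b) and (\ref{4.3}) with $i=1$ imply that $P(A_j)\to0$, and so $p=0$.

In general, (\ref{4.3}) holds for both copies. Consider the part of $A_j\cap A_j'$ on which the $i$-th
cluster is the first one where $V$ and $V'$ differ. There the two solutions reach the cut $\alpha_i$ with
the same direction. By (\ref{4.3}), the distances from this direction to $g_i^{-1}s(B_i)$ and to
$(g_i')^{-1}s(B_i)$ both tend to zero. By (c), the probability of this part tends to zero. All sites of
$C_j$ lie in the first $m$ clusters. Therefore Jensen's inequality and (\ref{3.2}) yield
\[
P(A_j)^2\leq P(A_j\cap A_j')\leq P\{V_{C_j}=V'_{C_j}\}+o(1)\leq\theta^{M/(\Del+1)}+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
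We use induction on $\Del$. Call a site \emph{saturated} if its degree equals $\Del$. For $\Del=0$ all
sites are saturated, and Step 1 below, the only one which uses the induction hypothesis, is not needed.
By reflection, it is enough to check forward regularity in each step. We fix sequences as in
(\ref{4.1}).

\medskip\noindent\emph{Step 1: a model $\pi$ without saturated sites is regular.}
Choose $b_j\geq\max(a_j,a'_j)$ tending to $-\infty$ so slowly that $(b_j,0]$ has degree at most $\Del-1$
in $\pi_j$. For $a_j\leq c\leq b_j$ let $C(c)$ be the set of sites of $(c,b_j]$ which have $\Del$
neighbors in $(c,b_j]$ in the graph of $\pi_j$. Such sites have no other neighbors, so
$\overline{C(c)}\subset(c,b_j]$. Every interval in $(c,b_j]\setminus\overline{C(c)}$ has degree at most
$\Del-1$. When $c$ decreases by one, $|C(c)|$ increases by at most $\Del+1$.

Fix $M$, and apply Lemma \ref{lem:key} with $\Del'=\Del-1$, recentered at $b_j$, to two subsequences.
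For those $j$ with $|C(a_j)|\leq M$, use the set $C(a_j)$ and the nonrandom direction $x_j$ at $a_j$. For
the other $j$, let $c_j$ be the largest $c$ with $|C(c)|>M$. Use the set $C(c_j)$, which has at most
$M+\Del+1$ elements, and the direction $T_{a_j,c_j}x_j$ at $c_j$. This direction is
$\cG_{C(c_j)}$-measurable. Since $M$ is arbitrary, we conclude that
$d(T_{a_j,b_j}x_j,s(T_{b_j,0}))$ stays positive.

By the induction hypothesis $\|T_{b_j,0}\|\to\infty$. Hence (\ref{3.1}) gives
$d(T_{a_j,0}x_j,u(T_{b_j,0}))\to0$. The same holds for $a_j'$ and $x_j'$, and (\ref{4.1}) follows.

\medskip
For the next two steps put $x(c)=T_{a_j,c}x_j$, $x'(c)=T_{a'_j,c}x'_j$, $y(c)=T_{0,c}e_1$ and
$y'(c)=T_{0,c}e_2$. The cross-ratio $d(x,x')d(y,y')/(d(x,y)d(x',y'))$ does not depend on the cut $c$,
and $d(y(0),y'(0))=1$. Therefore, whenever the denominator is nonzero,
\begin{equation}\label{4.4}
d(x(0),x'(0))\leq\frac{d(x(c),x'(c))}{d(x(c),y(c))\,d(x'(c),y'(c))}.
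\end{equation}

\medskip\noindent\emph{Step 2: if $\rho$ is ergodic and the site $0$ is saturated with positive
$\rho$-probability, then $\rho$-almost every $\pi$ is regular.}
Let $\ve>0$ be rational and take $M$ from Lemma \ref{lem:anti}. Call a cut $c$ good if the interval
$(c-R,c]$ contains $M$ sites each having $\Del$ neighbors in this interval. Fix $R$ so large that the cut
$0$ is good with positive probability, and take $\eta$ from Lemma \ref{lem:anti}. For $\rho$-almost every
$\pi$ there are infinitely many negative good cuts. Also, by Lemma \ref{lem:pos},
$\|T_{c',c}(\la_0)\|\to\infty$ $P_\pi$-a.s.\ as $c'\to-\infty$, for every $c$.

Fix such a $\pi$ and put $\tau=\ve\eta^2$, assuming as we may that $\ve,\eta<1$. Choose good cuts
$c'<c<0$ with $P_\pi\{\|T_{c',c}(\la_0)\|\leq3/\tau\}<\ve$. For large $j$ these cuts are good in $\pi_j$
too. The $M$ sites in question then have no neighbors outside their interval, so Lemma \ref{lem:anti}
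applies to the directions entering this interval from the left and from the right. Hence, outside an
event of probability $6\ve$, the distances $d(x,y)$, $d(x',y)$ and $d(x',y')$ exceed $\eta$ at both $c$
and $c'$.

If in addition $d(x(0),x'(0))\geq\ve$, then by (\ref{4.4}) the three directions $x,x',y$ are pairwise at
least $\tau$ apart at both cuts. Let $g=T_{c',c}$. At most one of the three is closer than $\tau/2$ to
$s(g)$ at $c'$, and at most one is closer than $\tau/2$ to $u(g)$ at $c$. Applying (\ref{3.1}) to a
remaining one, we get $\|g\|\leq2/\tau$. Thus $\limsup_jP\{d(x(0),x'(0))\geq\ve\}\leq7\ve$, which proves
(\ref{4.1}).

\medskip\noindent\emph{Step 3: every model $\pi$ is regular.}
The limit points of $S^c\pi$ as $c\to-\infty$ form a nonempty compact invariant set, which carries an
ergodic measure. By Step 1 or Step 2, this set contains a regular model $\pi^*$. Choose $c_j\to-\infty$
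so slowly, along a suitable subsequence of cuts, that $S^{c_j}\pi_j\to\pi^*$ and
$c_j-\max(a_j,a'_j)\to\infty$. By (\ref{4.2}) and its backward version, the directions $x,x',y,y'$ at the
cut $c_j$ converge to the directions $u,u,s,s$ of the model $\pi^*$. By Lemma \ref{lem:atom}(ii),
$u\neq s$ a.s. So the right hand side of (\ref{4.4}) with $c=c_j$ tends to zero, and (\ref{4.1}) follows.
\end{proof}

\section{Growth of products}\label{sec5}

\begin{lemma}\label{lem:lln}
There are a continuous function $h$ on $\cM_\Del$ and $\gam>0$ such that the sums
$\Sigma(a,b)=\sum_{n=a}^{b-1}h(S^n\pi)$ have the following properties, uniformly in $\pi\in\cM_\Del$.
\begin{enumerate}
\item[(i)] For every $\ve>0$ there is a neighborhood $J$ of $\la_0$ such that, if $b-a$ is large enough,
then for all $\la\in J$ and all unit vectors $x$,
\[
E\big|\ln\|T_{a,b}(\la)x\|-\Sigma(a,b)\big|\leq\ve(b-a),\qquad
E\big|\ln\|T_{a,b}(\la)\|-\Sigma(a,b)\big|\leq\ve(b-a).
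\]
\item[(ii)] $\Sigma(a,b)\geq2\gam(b-a)$ if $b-a$ is large enough.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop} and compactness, for each $\delta>0$ there are $R$ and $J$ such that
\[
E_\pi\, d(T_{a,0}(\la)x,T_{a',0}(\la)x')\leq\delta
\]
for all $\pi\in\cM_\Del$, $\la\in J$, $a,a'\leq-R$ and $x,x'$. Put
$F_{n,R}=\ln(\|T_{n-R,n+1}e_1\|/\|T_{n-R,n}e_1\|)$, evaluated at $\la_0$. The function
$\ln(\|X_nx\|/\|x\|)$ is uniformly Lipschitz in the direction $x$. Hence the continuous functions
$\pi\mapsto E_\pi F_{0,R}$ converge uniformly as $R\to\infty$, and we let $h$ be their limit.

For the same reason, if $R$ is large and then $J$ is small, the increment
$\ln(\|T_{a,n+1}(\la)x\|/\|T_{a,n}(\la)x\|)$ is as close as we wish to $F_{n,R}$ in $L^1$, for all
$n\geq a+R$ and $\la\in J$. For fixed $R$, each $F_{n,R}$ is independent of all but boundedly many of the
others. So $\sum_{a\leq n<b}F_{n,R}$ has variance $O(b-a)$. Summing the increments, we obtain the first
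estimate in (i). The second follows, since $\ln\|g\|=\max_i\ln\|ge_i\|+O(1)$.

By (i), $\int h\,d\rho$ is the Lyapunov exponent of $P_\rho$ at $\la_0$ for every ergodic $\rho$. It is
positive by Lemma \ref{lem:pos}. If (ii) failed for all $\gam>0$, then a limit point of averages along
longer and longer orbit segments would be an invariant measure with $\int h\leq0$. It would have an
ergodic component with the same property, which is impossible.
\end{proof}

Theorem \ref{thm:prod} follows from Lemma \ref{lem:lln} with $\la=\la_0$.

\medskip
We now return to the given potential, with $\Del=\ell(k-1)$. Let $\cF_n$ be generated by the variables
read by the sites $m\leq n$. On the half-line $\cF_0$ is trivial. We need Finner's inequality \cite{Fi}:
if $f_1,\dots,f_m\geq0$ are functions of independent variables, and each variable enters at most $k$ of
them, then
\begin{equation}\label{5.1}
E\prod_{i=1}^mf_i\leq\prod_{i=1}^m(Ef_i^k)^{1/k}.
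\end{equation}
The following lemma holds in the settings of both Theorem \ref{thm:loc} and Theorem \ref{thm:line}.

\begin{lemma}\label{lem:weg}
For every $p>0$ there is a neighborhood $J$ of $\la_0$ such that for all large $r$, all $\la\in J$ and
all $\cF_0$-measurable unit vectors $x$,
\[
P\Big\{\max_{0\leq n\leq r}\|T_{0,n}(\la)x\|<e^{\sqrt r}\Big\}\leq r^{-p}.
\]
\end{lemma}
\begin{proof}
Fix an integer $Y$ with $\gam(Y-\Del-2)\geq K(\Del+2)+2$. We claim that for every $\ve>0$ there is $J$
such that for all large $n$, all $\la\in J$ and all $\cF_n$-measurable unit vectors $z$,
\begin{equation}\label{5.2}
P\{\|T_{n,Yn}(\la)z\|<e^{(K+1)n}\}\leq\ve .
\end{equation}
The point is that $Y$ does not depend on $\ve$.

It suffices to show that this probability tends to zero along any sequence with $n\to\infty$ and
$\la\to\la_0$. Let $b=(\Del+2)n$. At most $\Del n+O(1)$ of the $(\Del+1)n$ sites in $(n,b]$ have a
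neighbor $m\leq n$. So for any $M$ and large $n$ there is a set $C\subset(n,b]$ of $M$ sites without such
neighbors. Let $\cG_C$ be generated by the variables not read in $C$. Then $\cF_n\subset\cG_C$. Apply
Lemma \ref{lem:key} with $\Del'=\Del$, recentered at $b$. As $M$ is arbitrary, the distance
$d=d(T_{n,b}z,s(T_{b,Yn}))$ stays positive. By Lemma \ref{lem:lln}, $\|T_{b,Yn}\|\geq e^{\gam(Yn-b)}$ with
probability tending to one. On this event (\ref{3.1}) gives
\[
\|T_{n,Yn}z\|\geq d\,e^{\gam(Yn-b)}e^{-K(b-n)}\geq d\,e^{(K+2)n},
\]
and the claim follows.

Put $n_i=Y^{i-1}\lceil\sqrt r\,\rceil$ and $m=[\ln r/(3\ln Y)]$, so that $n_{m+1}\leq r$ for large $r$.
For $1\leq i\leq m$ let
\[
A_i=\{\|T_{0,n_{i+1}}x\|<e^{(K+1)n_i}\|T_{0,n_i}x\|\}\in\cF_{n_{i+1}}.
\]
Since $\|T_{0,n_i}x\|\geq e^{-Kn_i}$, the event in the lemma is contained in $\bigcap_iA_i$. Let
\[
f_i=\max\Big(\ve,\ \sup_{\|z\|=1}P\{\|T_{n_i,n_{i+1}}z\|<e^{(K+1)n_i}\,|\,\cF_{n_i}\}\Big),
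\]
where the conditional probability is obtained by integrating out the variables not read by the sites up
to $n_i$. It is lower semicontinuous in $z$, so the supremum may be taken over a countable set.
Applying (\ref{5.2}) to measurable approximate maximizers, we get $Ef_i\leq2\ve$.

We have $P(A_i|\cF_{n_i})\leq f_i$, and $f_i$ is $\cF_{n_i}$-measurable. Successive conditioning
therefore gives $E\prod_i(\mathbf 1_{A_i}/f_i)\leq1$. Next, $f_i\leq1$, and $f_i$ depends only on variables
read in $(n_i,n_{i+1}]$. So each variable enters at most $k$ of the $f_i$. By the Cauchy--Schwarz
inequality and (\ref{5.1}),
\[
P\Big(\bigcap_{i=1}^mA_i\Big)^2\leq E\prod_{i=1}^m\frac{\mathbf 1_{A_i}}{f_i}\cdot E\prod_{i=1}^mf_i
\leq(2\ve)^{m/k}.
\]
This is at most $r^{-2p}$ for large $r$ if $\ve$ is small enough.
\end{proof}

\section{Localization}\label{sec6}

We exclude double resonances in the spirit of \cite{DK,BS}. Here a remote window need not be independent
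of the potential near the origin, so the size of each window has to be adapted to the graph.

Call a solution of $H\psi=\la\psi$ normalized if it is real and $\|\Psi_0\|=1$. On the half-line we also
require $\psi_0=0$. Call $\la$ a \emph{generalized eigenvalue} if there is a normalized solution with
$\|\Psi_n\|=O(|n|)$. The spectral measures of $H$ are carried by the set of generalized eigenvalues (see
\cite[\S2.4]{CFKS}). Let $\Gamma_r(\la)$ be the event that some normalized solution satisfies
$\|\Psi_n\|\leq r^2$ for all $|n|\leq r$. It depends only on the $V_n$ with $|n|\leq r$.

Fix $0<\ve<1/4$. By Lemmas \ref{lem:lln} and \ref{lem:weg} there is a neighborhood $J$ of $\la_0$ on which
Lemma \ref{lem:lln}(i) holds with $\ve\gam/2$ in place of $\ve$, and such that for all large $r$,
\begin{equation}\label{6.1}
\sup_{\la\in J}P(\Gamma_r(\la))\leq r^{-28}.
\end{equation}

\subsection{Elimination of resonances}
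Let $U_r$ consist of the sites $m$ with $|m|\leq r$ and their neighbors. Then $|U_r|=O(r)$. For a large
positive site $n$ let $r=r(n)$ be the largest integer with $\operatorname{dist}(n,U_r)>r^7$. Put
\[
t=t(n)=r^6,\qquad W=[n-t,n+t],\qquad W^-=[n-t,n-1],\qquad W^+=[n+1,n+t].
\]
Clearly $r(n)\to\infty$ and $t\leq n^{6/7}$. The window $W$ does not meet $U_r$, so $V_W$ is independent
of $(V_m)_{|m|\leq r}$. If $r(n)=r$, then $n$ is within $(r+1)^7$ of $U_{r+1}$. Hence
\begin{equation}\label{6.2}
\#\{n:\ r(n)=r\}=O(r^8).
\end{equation}

Split $W^\pm$ into $r^3$ blocks of length $r^3$. Let $Z^\pm(\la)$ be the sum of the logarithms of the
Hilbert--Schmidt norms of the transfer matrices of these blocks. Put $\Sigma^-=\Sigma(n-t-1,n-1)$ and
$\Sigma^+=\Sigma(n,n+t)$. For an interval $I$ let $H_I$ be the restriction of $H$ to $I$. Define $\cB_n$
as the set of $\la\in J$ such that
\begin{enumerate}
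\item[(i)] $\operatorname{dist}(\la,\operatorname{spec}H_I)<e^{-r^2}$ for some interval $I\subset W$, or
\item[(ii)] $|Z^\pm(\la)-\Sigma^\pm|>\ve\Sigma^\pm$ for one of the two signs.
\end{enumerate}

For large $n$ we have $\Sigma^\pm\geq2\gam t$ and $|EZ^\pm(\la)-\Sigma^\pm|\leq\ve\Sigma^\pm/2$ on $J$.
The sum $Z^\pm$ has $r^3$ terms of size $O(r^3)$, and each variable enters at most $k$ of them. Apply
(\ref{5.1}) to the exponential moments and use Hoeffding's lemma (cf.\ \cite{GLSS}). We find that for a
fixed $\la$ the probability of (ii) is $O(e^{-cr^3})$, where $c>0$. By Fubini's theorem and Markov's
inequality, the set defined by (ii) has Lebesgue measure at most $e^{-r^2}$ outside an event of
probability $O(e^{r^2-cr^3})$. This set is a union of $O(t)$ intervals, because $e^{2Z^\pm}$ is a
polynomial in $\la$ of degree $2t$. In (i) there are $O(t^3)$ eigenvalues.

Thus, outside the above event, $\cB_n$ lies within distance $e^{-r^2}$ of a set of $O(r^{18})$ points of
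$J$ which are measurable functions of $V_W$. By independence and (\ref{6.1}), the probability that
$\Gamma_r$ occurs at one of these points is $O(r^{-10})$. By (\ref{6.2}), these probabilities and those of
the excluded events are summable over $n$. So a.s.\ only finitely many of all these events occur.

On the other hand, let $\la\in J$ be a generalized eigenvalue. For large $r$ the event $\Gamma_r(\la')$
occurs for all $\la'\in J$ with $|\la'-\la|\leq e^{-r^2}$, since
$\|T_{0,m}(\la)-T_{0,m}(\la')\|\leq re^{Kr}|\la-\la'|$ for $|m|\leq r$. We conclude that, with
probability one,
\begin{equation}\label{6.3}
\mbox{each generalized eigenvalue in $J$ belongs to only finitely many $\cB_n$.}
\end{equation}

\subsection{Decay of solutions}
The rest of the argument is deterministic. Let $n$ be large and $\la\in J\setminus\cB_n$. Put $Q=e^{r^2}$,
$D(I)=\det(\la-H_I)$, $D(\emptyset)=1$ and $\cR_I=(H_I-\la)^{-1}$. By Cramer's rule,
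\[
|\cR_{[a,b]}(m,m')|=\frac{|D[a,m-1]|\,|D[m'+1,b]|}{|D[a,b]|},\qquad a\leq m\leq m'\leq b.
\]
Since $\|\cR_I\|\leq Q$ for all intervals $I\subset W$, the case $m=m'$ gives
\begin{equation}\label{6.4}
|D[a,m-1]|\,|D[m+1,b]|\leq Q\,|D[a,b]|,\qquad m\in[a,b]\subset W.
\end{equation}
For $a<b$ the entries of $T_{a-1,b}$ are, up to signs, $D[a,b]$, $D[a+1,b]$, $D[a,b-1]$ and $D[a+1,b-1]$.
Using (\ref{6.4}) with $m$ at the endpoints, we obtain $\|T_{a-1,b}\|_{HS}\leq2Q^2|D[a,b]|$.

Now cut $W^\pm$ by (\ref{6.4}) at the last site of each block. Each of the $r^3$ blocks costs a factor
$O(Q^3)$, and so
\[
\ln|D(W^\pm)|\geq Z^\pm(\la)-O(r^5)\geq(1-\ve)\Sigma^\pm-o(t).
\]
By Cramer's rule and (\ref{6.4}) with $m=n$, we also have $|\cR_W(n,n\pm t)|\leq Q/|D(W^\pm)|$. Every
solution satisfies
\[
\psi_n=-\cR_W(n,n-t)\psi_{n-t-1}-\cR_W(n,n+t)\psi_{n+t+1}.
\]
Write $\Sigma(n)=\Sigma(0,n)$. It follows that for one of the two sites $n'=n\pm(t+1)$,
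\begin{equation}\label{6.5}
|\psi_n|\leq e^{-(1-2\ve)|\Sigma(n')-\Sigma(n)|}\,|\psi_{n'}|,\qquad\mbox{where}\quad
|\Sigma(n')-\Sigma(n)|\geq2\gam|n'-n|.
\end{equation}

Suppose that (\ref{6.3}) holds, and let $\la\in J$ be a generalized eigenvalue with a normalized solution
$\psi$ of at most linear growth. Then (\ref{6.5}) is valid for all $n\geq n_*$, for some $n_*$. Iterate
it, starting from $N$, until a site in $[1,n_*)$ is reached. If this never happens, then $\psi_N=0$: after
a path of total length $L$ the accumulated factor is at most $e^{-\gam L}$, while $\psi$ at the end of the
path is $O(N+L)$. Otherwise the triangle inequality gives
$|\psi_N|\leq\mathrm{const}\cdot e^{-(1-2\ve)\Sigma(N)}$.

For a lower bound, note that $\ln\|T_{n,n+t(n)}\|\leq Z^+(\la)\leq(1+\ve)\Sigma(n,n+t(n))$ for
$n\geq n_*$. Chaining such intervals gives $\ln\|\Pi_N\|\leq(1+\ve)\Sigma(N)+o(N)$. Since
$\|\Psi_N\|\geq\|\Pi_N\|^{-1}$, we arrive at
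\[
-(1+\ve)\Sigma(N)-o(N)\leq\ln\|\Psi_N\|\leq-(1-2\ve)\Sigma(N)+O(1).
\]
By the choice of $J$, $|\Lambda_N(\la)-\Sigma(N)|\leq\ve\Sigma(N)$ for large $N$. Thus $\psi$ decays
exponentially, and all limit points of $\ln\|\Psi_N\|/\Lambda_N(\la)$ are within $3\ve$ of $-1$.

For each rational $\ve\in(0,1/4)$, countably many of the neighborhoods $J=J(\la_0,\ve)$ cover
$\bbR\setminus\cE$. Hence, with probability one, every generalized eigenvalue outside $\cE$ is an
eigenvalue, and its eigenfunction satisfies (\ref{2.1}). There are only countably many eigenvalues, and
$\cE$ is countable. So the spectral measures are carried by a countable set. This completes the proof of
Theorem \ref{thm:loc}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Assumption \ref{ass} holds with $k=\ell$. For every $\la$ the support of the distribution of $X_1(\la)$ is
bounded and strongly irreducible, and $\gam_1(\la)>0$ (see \cite{BL}). Under these conditions and the
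stated assumptions on the $q_i$, Theorem 2.2 of \cite{KS} says that
$\frac1N\ln\|\Pi_N(\la)\|\to\gam_1(\la)$ a.s. By bounded convergence $\Lambda_N(\la)/N\to\gam_1(\la)$, and
so Theorem \ref{thm:loc} gives the assertion for eigenvalues outside $\cE$.

As $\cE$ is countable, with probability one the limit from \cite{KS} holds for all $\la\in\cE$ at once. By
the deterministic multiplicative ergodic theorem \cite{Ru}, if bounded matrices in $SL_2(\bbR)$ satisfy
$\frac1N\ln\|\Pi_N\|\to\gam_1>0$, then $\frac1N\ln\|\Pi_Nx\|$ tends to $\gam_1$ or to $-\gam_1$ for every
$x\neq0$. For an eigenfunction only the second possibility can occur.
\end{proof}

\section{Operators on the whole line}\label{sec7}

Section \ref{sec6} used the boundary condition only to derive (\ref{6.1}) from Lemma \ref{lem:weg}. So we
have to prove (\ref{6.1}) under the assumptions of Theorem \ref{thm:line}. Choose $J$ so that Lemma
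\ref{lem:weg} holds with $p=90$ both for the potential and for its reflection.

Fix $\la\in J$. With probability at least $1-r^{-90}$ there is $m\leq r$ such that
$\|T_{0,-m}\|\geq e^{\sqrt r}$. Take the first such $m$, and let $x$ be a unit vector in the direction
$s(T_{0,-m})$. If there is no such $m$, put $x=e_1$. Then $x$ is $\cF_0$-measurable. If $m$ exists and
$\Gamma_r(\la)$ occurs with a solution $\psi$, then $d(\Psi_0,x)\leq r^2e^{-\sqrt r}$ by (\ref{3.1}).
Hence, with $r'=[r^{1/3}]$ and $r$ large,
\[
\max_{0\leq n\leq r'}\|T_{0,n}x\|\leq r^2+2r^2e^{Kr'-\sqrt r}<e^{\sqrt{r'}}.
\]
By Lemma \ref{lem:weg} this has probability at most $(r')^{-90}$, and (\ref{6.1}) follows.

The argument of Section \ref{sec6} now shows that, with probability one, every solution of at most linear
growth with $\la\notin\cE$ satisfies (\ref{2.1}). By reflection it satisfies the corresponding relation at
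$-\infty$. So it belongs to $\ell^2(\bbZ)$, and Theorem \ref{thm:line} follows as before.\qed

\begin{remark}
Alternatives (A) and (B) serve to produce one countable set of exceptional energies for a compact family
of models. The proof does not cover arbitrary real valued $\vf_n$, for which the critical energies may
move with $n$. In particular, for independent potentials \cite{GK2} allows more general distributions. We
also do not treat Markov $\xi_i$, dynamical localization, or operators on $\bbZ$ whose two half-lines
share infinitely many variables. Apart from Corollary \ref{cor}, nothing is claimed about the rate of
decay of eigenfunctions with eigenvalues in $\cE$.
\end{remark}

\end{document}
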